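# A Wishart Approach to the Dimension Dependence of Matrix Φ-Entropy Contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we study how the strong data processing constant of the matrix entropy generated by $\Phi(x)=x^p$, $1<p<2$, depends on the size of the matrices. Wang and Gohari showed that a matrix constant can exceed the scalar one, and left open whether two matrix dimensions can give different constants. We show that no finite dimension determines the constant. For a source with maximal correlation $\rho$, the constants of all dimensions lie in $[\rho^2,\rho^{2(p-1)}]$. Conversely, they can equal the left endpoint up to any prescribed dimension and then approximate any prescribed finite increasing sequence in this interval. Moreover, for reversible Markov chains, the infimum of the ratio of the matrix Beckner constant to the scalar one is exactly $2(p-1)/p$. The examples are built from Wishart matrices and analyzed by an invariance principle that is uniform in their size.

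## I. Introduction

Let $(X,Y)$ be a pair of random variables, and let $F(X)$ be a positive semidefinite $d\times d$ matrix. Replacing $F$ by $\mathbb E[F|Y]$ decreases its matrix Φ-entropy [2], and the largest fraction that can survive is the strong data processing constant $\eta_d$. Our aim is to understand the sequence $\eta_1\le\eta_2\le\cdots$. For example, when $\Phi(x)=x^2$, the entropy is a sum of entrywise variances, so every $\eta_d$ is the squared maximal correlation $\rho^2$. One scalar computation then controls matrices of every size.

For other entropies, the scalar constants were studied in [3], [4], and the matrix constants by Wang and Gohari [1]. They give examples in which the matrix constant exceeds the scalar one, and leave open whether some Φ and some source satisfy $\eta_{d'}>\eta_d$ for dimensions $d'>d$ [1, Sec. IV]. The issue is whether testing matrices of one fixed size can certify an inequality for all sizes.

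We show that it cannot, for any power $1<p<2$, and we find the exact worst-case gap. The argument has three steps. First, a resolvent formula gives $\eta_d\le\rho^{2(p-1)}$ for all $d$. Then, we construct sources from sums of rank-one $n\times n$ Gaussian matrices. For functions of a fixed dimension, these sources contract almost as well as a Gaussian pair, whose constant is the squared norm of a small joint distribution matrix. Finally, since this estimate is uniform in $n$, we let $n$ grow and use the source itself as the matrix-valued function, which approaches the upper bound.

Among earlier works, Makur and Zheng [5] bound scalar contraction coefficients by multiples of $\rho^2$ that depend on the distribution, whereas our bound depends only on $\rho$. Our Gaussian comparison uses the replacement method of Mossel, O'Donnell and Oleszkiewicz [6]. The closest phenomenon known to us is Harcharras's separation of scalar and matrix-valued $\Lambda(p)$ inequalities [7].

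Section II states the results, Section III describes the sources, and Section IV discusses related results and what remains open. The proofs are in the appendices.

## II. The Range of the Contraction Constants

Fix $1<p<2$. For a random positive semidefinite Hermitian matrix $F$ with $\mathbb E\operatorname{tr}F^p<\infty$, let
$$H(F)=\mathbb E\operatorname{tr}F^p-\operatorname{tr}(\mathbb EF)^p .$$
We write $H(F|S)$ for the same quantity under the conditional law given $S$, so that $H(F)=H(\mathbb E[F|S])+\mathbb EH(F|S)$. Chen and Tropp [2] proved that, if $S_1,S_2$ are independent and $F=F(S_1,S_2)$, then
$$H(\mathbb E[F|S_2])\le \mathbb EH(F|S_1).\tag{1}$$

**Definition 1.** For a source $(X,Y)$, let
$$\eta_d(X;Y)=\sup_F\frac{H(\mathbb E[F(X)|Y])}{H(F(X))},\qquad \eta_\infty=\sup_d\eta_d,$$
where $F$ ranges over positive semidefinite $d\times d$ functions with $0<H(F)<\infty$. The maximal correlation $\rho$ is the norm of $\mathbb E[\cdot|Y]$ on zero-mean square-integrable functions of $X$. A source is *finite* if both alphabets are finite.

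The following properties are essentially known [1], [3], [8].

**Lemma 1.**

1. For a finite source, $\rho^2\le\eta_1\le\eta_2\le\cdots$.
2. Replacing $X$ and $Y$ by functions of them does not increase $\eta_d$.
3. For independent sources, $\eta_d(X_1X_2;Y_1Y_2)=\max_i\eta_d(X_i;Y_i)$.
4. If $Z,Z'$ are jointly Gaussian standard vectors, then $\eta_d(Z;Z')\le\|\mathbb E Z'Z^{\mathsf T}\|^2$, where $\|\cdot\|$ is the spectral norm.

*Proof.* See Appendix A. ∎

### A. The Bound from Maximal Correlation

**Theorem 1.** Every finite source satisfies
$$\eta_\infty\le\rho^{2(p-1)}\le\eta_1^{\,p-1}.$$

*Proof.* See Appendix B. ∎

### B. The Dependence on the Dimension

Lemma 1 and Theorem 1 confine the sequence $(\eta_d)$ to the interval $[\rho^2,\rho^{2(p-1)}]$. The next result shows that the whole interval is needed, however many initial terms are known.

**Theorem 2.** Let $0<t<1$, $t\le c_1\le\dots\le c_k\le t^{p-1}$, $d_0\ge1$ and $\epsilon>0$. There are a finite source and integers $d_0<d_1<\dots<d_k$ such that
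$$\rho^2=\eta_1=\dots=\eta_{d_0}=t,\qquad c_j-\epsilon\le\eta_{d_j}\le c_j\ \ (1\le j\le k),\qquad \eta_\infty\le c_k .$$

*Proof.* See Appendix F. ∎

In particular, for every $d$ there is a finite source with $\eta_{d'}>\eta_d$ for all sufficiently large $d'$. This gives an affirmative answer to the question of [1]. More precisely,
$$\sup\{\eta_\infty:\ \eta_d=t\}=t^{p-1}\qquad\text{for every }d,$$
so the ratio $\eta_\infty/\eta_d$ is unbounded.

**Example 1.** For $p=3/2$, there is a finite source with $\eta_d=10^{-4}$ for all $d\le1000$, and $\eta_d>0.0099$ for all large $d$. No source with $\eta_1=10^{-4}$ has any $\eta_d$ above $0.01$.

### C. The Beckner Constants of Markov Chains

Let $W$ be a finite irreducible reversible Markov kernel with spectral gap $\gamma$. With expectations under its stationary law, define
$$\beta_d=\inf_F\frac{\mathbb E\operatorname{tr}[F^{p-1}(F-WF)]}{H(F)},\qquad\beta_\infty=\inf_d\beta_d ,$$
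where $F$ ranges as in Definition 1. Thus $p\beta_d$ is the optimal decay rate of $H$ in continuous time. The bounds
$$\frac{4(p-1)}{p^2}\gamma\le\beta_\infty\le\beta_d\le\frac2p\gamma\tag{2}$$
are of a standard kind [10]–[12], and we include their short proof. A single chain can come arbitrarily close to both ends.

**Theorem 3.** For every $d$ and $\epsilon>0$, there is such a kernel with
$$\beta_d\ge\Big(\frac2p-\epsilon\Big)\gamma,\qquad \beta_\infty\le\Big(\frac{4(p-1)}{p^2}+\epsilon\Big)\gamma .$$
Consequently, $\inf_W\beta_\infty/\beta_d=2(p-1)/p$ for every $d$.

*Proof.* See Appendix G. ∎

## III. The Wishart Sources

Let $\mathcal A,\mathcal B$ be finite sets. Let $Q$ be a rational joint distribution of two labels $a\in\mathcal A\cup\{\varnothing\}$ and $b\in\mathcal B\cup\{\varnothing\}$, with positive marginals on $\mathcal A$ and $\mathcal B$. The label $\varnothing$ means "unobserved." Define the $\mathcal B\times\mathcal A$ matrix
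$$B(b,a)=\frac{Q(a,b)}{\sqrt{Q(a)Q(b)}} .$$
This is a submatrix of the usual normalized joint distribution matrix [17], so $\|B\|\le1$.

Choose $N$ such that $NQ$ is integral, and label the indices $i=1,\dots,N$ by pairs $(a_i,b_i)$ with exact frequencies $Q$. Let $G,G''$ be independent $n\times N$ standard real Gaussian matrices. Fix $0<\lambda<1$, put $G'=\lambda G+\sqrt{1-\lambda^2}\,G''$, and denote the columns of $G,G'$ by $g_i,g_i'$.

**Definition 2.** The *Wishart source* is
$$X=\Big(\sum_{i:a_i=a}g_ig_i^{\mathsf T}\Big)_{a\in\mathcal A},\qquad Y=\Big(\sum_{i:b_i=b}g_i'g_i'^{\mathsf T}\Big)_{b\in\mathcal B}.$$
Let $Y_0$ be defined as $Y$ with $G$ in place of $G'$, and let $\Pi=\mathbb E[\cdot|Y_0]$.

### A. Functions of a Fixed Dimension

For a bounded number of low-degree polynomials, Π can be replaced by a Gaussian conditional expectation.

**Lemma 2.** Fix $Q,k,D,L$. There are constants $C,N_0$, independent of $n$, for which the following holds when $N\ge N_0$. Let $P$ be an $X$-measurable, $\mathbb R^D$-valued polynomial in $G$ of degree at most $2k$, with $\|P\|_2\le L$. Then there are jointly Gaussian standard vectors $Z,Z'$ with cross-covariance $B\otimes I$, and a polynomial $\hat P(Z)$ with $\mathbb E\hat P=\mathbb EP$, such that
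$$|\mathbb Eh(P)-\mathbb Eh(\hat P)|+\big|\mathbb Eh(\Pi P)-\mathbb Eh(\mathbb E[\hat P|Z'])\big|\le CN^{-1/6}$$
for every convex $h$ satisfying $0\le h(z)\le L(1+|z|^2)$.

*Proof.* See Appendix C. ∎

The noise between $G$ and $G'$ lets us pass from polynomials to arbitrary functions.

**Proposition 1.** Fix $p,Q,\lambda,d$ and $\epsilon>0$. For all sufficiently large $N$, simultaneously for all $n$,
$$\max\{\eta_d(X;Y),\eta_d(Y;X)\}\le\|B\|^2+\epsilon .$$

*Proof.* See Appendix D. ∎

### B. Functions of a Large Dimension

When $n\gg N$, the columns are nearly orthogonal. A function of the labels can then be stored in the eigenvalues of a matrix. For $f:\mathcal A\to(0,\infty)$, set $f(\varnothing)=0$ and
$$F_f=\frac1n\sum_if(a_i)g_ig_i^{\mathsf T},$$
which is a function of $X$. Put $(Tf)(b)=\mathbb E_Q[f(a)|b]$ for $b\in\mathcal B$, and $(Tf)(\varnothing)=0$.

**Proposition 2.** Let $F=F_f$. As $n\to\infty$ with $N$ fixed, both $H(F)$ and $\mathbb E\operatorname{tr}F^p$ tend to $N\,\mathbb E_Qf^p$, and
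$$\liminf H(\mathbb E[F|Y])\ge\lambda^{2p}N\,\mathbb E_Q(Tf)^p,\tag{3}$$
$$\liminf \mathbb E\operatorname{tr}\big(\mathbb E[F^{p-1}|Y]\,\mathbb E[F|Y]\big)\ge\lambda^4N\,\mathbb E_Q[T(f^{p-1})\,Tf].\tag{4}$$
For fixed $n$, these four quantities are simultaneously approximated, to any accuracy, on replacing $X,Y$ by finite quantizations $\tilde X,\tilde Y$ and $F$ by $\mathbb E[F|\tilde X]$.

*Proof.* See Appendix E. ∎

## IV. Connections to Existing Results

### A. Partial Sums and Wishart Matrices

The simplest pair $(X,Y_0)$ consists of two partial sums of one i.i.d. sequence, the setting of Dembo, Kagan and Shepp [9]. Gaussian fluctuations of traces of Wishart matrices are well understood [14]. Gaussian approximation of the whole matrix in total variation requires $N\gg n^3$ [13]. Our examples lie in the opposite regime $n\gg N$, which is why Lemma 2 must be uniform in both $n$ and the polynomial.

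### B. Noncommutative Functional Inequalities

Noncommutative Beckner inequalities are studied in [10], and are used in [11] to derive $L_p$-Poincaré inequalities. Theorem 3 shows that a nearly optimal scalar Beckner inequality at one exponent need not improve the matrix bound already supplied by the spectral gap. It also excludes any comparison $\beta_\infty\ge c\beta_1$ with $c>0$ independent of $p$.

Two questions are not settled here. Our sources depend on $p$, so we obtain no statement for $\Phi(x)=x\log x$. We also do not determine whether $\eta_{d+1}>\eta_d$ is possible for every $d$, although Theorem 2 implies that it is for infinitely many $d$.

## Appendix A: Proof of Lemma 1

For 1), test with $1+\epsilon f$ and let $\epsilon\to0$; to increase the dimension, pad with zeros. Property 2) follows from Jensen's inequality.

For 3), let η be the maximum. The lower bound is immediate. For the upper bound, the chain rule and (1), applied conditionally on $Y_1$, give
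$$H(\mathbb E[F|Y_1Y_2])\le H(\mathbb E[F|Y_1])+\mathbb EH\big(\mathbb E[F|X_1Y_2]\,\big|\,X_1\big).$$
The right side is at most $\eta H(\mathbb E[F|X_1])+\eta\,\mathbb EH(F|X_1)=\eta H(F)$.

For 4), let $M=\mathbb EZ'Z^{\mathsf T}$, and choose integers $1\le j\le k$ with $\|M\|^2\le j/k$. Write $Z=(Z_1+\dots+Z_k)/\sqrt k$ with independent standard summands. We may realize $Z'$ as $(\sqrt k/j)M(Z_1+\dots+Z_j)$ plus independent Gaussian noise.

Put $h_i=H(\mathbb E[F|Z_1,\dots,Z_i])$. Apply (1) to the pair $Z_1,Z_{i+1}$, conditionally on $Z_2,\dots,Z_i$. By symmetry of the summands, this gives $h_{i+1}-h_i\ge h_i-h_{i-1}$. Since $h_0=0$,
$$H(\mathbb E[F|Z'])\le h_j\le (j/k)H(F).$$
Now let $j/k\downarrow\|M\|^2$.

## Appendix B: Proof of Theorem 1

With $c_p=\pi^{-1}\sin(\pi(p-1))$, we have, for $x\ge0$,
$$x^p=c_p\int_0^\infty s^{p-2}\frac{x^2}{x+s}\,ds,\qquad \frac{x^2}{x+s}=x-s+\frac{s^2}{x+s}.\tag{5}$$
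Put $\sigma=\mathbb EF$ and $K_F(s)=(\mathbb E(F+s)^{-1})^{-1}-s$. Then
$$H(F)=c_p\int_0^\infty s^p\operatorname{tr}\big[(s+K_F(s))^{-1}-(s+\sigma)^{-1}\big]ds.\tag{6}$$
Minimizing $\mathbb E\,k^*(F+s)k$ over random vectors $k$ of mean $v$ shows that
$$v^*K_F(s)v=\min_{\mathbb Ek=v}\big\{\mathbb E\,k^*Fk+s\,\mathbb E|k-v|^2\big\}.\tag{7}$$
In particular, $0\preceq K_F(s)\preceq\sigma$.

Let $t=\rho^2$. If $t=0$, then $X,Y$ are independent and there is nothing to prove. Otherwise put $F'=\mathbb E[F|Y]$. Given a vector $h(Y)$ of mean $v$, let $k=\mathbb E[h|X]$. Then
$$\mathbb E\,h^*F'h=\mathbb E\,h^*Fh\ge\mathbb E\,k^*Fk,\qquad \mathbb E|h-v|^2\ge t^{-1}\mathbb E|k-v|^2 .$$
Hence (7) gives $K_{F'}(s)\succeq K_F(s/t)$.

Let $\kappa_i(r)\le\sigma_i$ be the ordered eigenvalues of $K_F(r)$ and σ. Substituting $s=tr$ in (6) for $F'$ yields
$$H(F')\le c_pt^{p+1}\int_0^\infty r^p\sum_i\frac{\sigma_i-\kappa_i(r)}{(tr+\kappa_i(r))(tr+\sigma_i)}\,dr .$$
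Each denominator is at least $t^2(r+\kappa_i(r))(r+\sigma_i)$, so $H(F')\le t^{p-1}H(F)$. The second inequality of the theorem follows from Lemma 1.

## Appendix C: Proof of Lemma 2

Constants here depend only on $Q,k,D,L$. Let $\pi_r$ be the projection onto the $r$th Wiener chaos. We use the following standard facts [15].

- For a standard Gaussian $Z$ and an $r$-tensor $A$ of Euclidean norm $|A|$, we have $\|\pi_r\langle A,Z^{\otimes r}\rangle\|_2^2\le r!|A|^2$, with equality for symmetric $A$.
- If $Z,Z'$ are jointly Gaussian standard vectors with $\mathbb EZ'Z^{\mathsf T}=M$, the conditional expectation of this polynomial given $Z'$ is $\pi_r\langle M^{\otimes r}A,Z'^{\otimes r}\rangle$.
- On Gaussian polynomials of bounded degree, the $L^q$ norms with $2\le q<\infty$ are equivalent, uniformly in the dimension.

*Multilinear approximation.* Let $\mathcal S$ be the space of real symmetric $n\times n$ matrices with the trace inner product. The variables $\xi_i=(g_ig_i^{\mathsf T}-I)/\sqrt2$ have mean zero and identity covariance on $\mathcal S$. Let $\zeta_i$ be independent standard Gaussians on $\mathcal S$.

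Put $u_i=e_{a_i}/\sqrt{NQ(a_i)}$ and $v_i=e_{b_i}/\sqrt{NQ(b_i)}$, with value zero for the label $\varnothing$. Then
$$\sum_iu_iu_i^{\mathsf T}=I,\qquad\sum_iv_iv_i^{\mathsf T}=I,\qquad\sum_iv_iu_i^{\mathsf T}=B .$$
Thus $Z=\sum_iu_i\otimes\zeta_i$ and $Z'=\sum_iv_i\otimes\zeta_i$ have the required law. For a symmetric $r$-tensor $A$ on $\mathbb R^{\mathcal A}\otimes\mathcal S$, with $r\le k$, define
$$J_u(A)=\pi_{2r}\Big\langle A,\Big(\sum_iu_i\otimes \frac{g_ig_i^{\mathsf T}}{\sqrt2}\Big)^{\otimes r}\Big\rangle,\qquad I_u(A)=\pi_r\langle A,Z^{\otimes r}\rangle,$$
$$V_u(A;\xi)=\sum_{i_1,\dots,i_r\ \rm distinct}\Big\langle A,\bigotimes_{\ell=1}^r(u_{i_\ell}\otimes\xi_{i_\ell})\Big\rangle .$$
Define $J_v,I_v,V_v$ in the same way, using $v_i$ and $Z'$.

Expand $J_u(A)$ over tuples $(i_1,\dots,i_r)$. The tuples of distinct indices give $V_u(A;\xi)$. There are at most $r^2N^{r-1}$ other tuples, and each contributes a term of squared norm at most $CN^{-r}|A|^2$. Terms with different index multisets are orthogonal, because their chaos degrees differ in some column. The same argument applies to $I_u$. Hence
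$$\|J_u(A)-V_u(A;\xi)\|_2+\|I_u(A)-V_u(A;\zeta)\|_2\le CN^{-1/2}|A|,\tag{8}$$
and likewise for $v$.

Inner products of multilinear polynomials are the same under ξ and ζ. Therefore the inner product of two $J$'s, with tensors $A,A'$, differs from that of the corresponding $I$'s by at most $CN^{-1/2}|A||A'|$. In particular, for large $N$ we have $|A|\le2\|J_u(A)\|_2$, and likewise for $J_v$.

*The action of Π.* A real matrix $M$ is determined by $MM^{\mathsf T}$ up to right multiplication by an orthogonal matrix. Thus Π averages over orthogonal transformations of each observed block of columns and integrates out the unobserved columns. It therefore commutes with the chaos projections, as does $\mathbb E[\cdot|X]$.

By the first fundamental theorem for the orthogonal group [16], every polynomial in $M$ invariant under these right multiplications is a polynomial in $MM^{\mathsf T}$. Apply this, block by block, to the top homogeneous part of an element of a chaos. It follows that the $X$-measurable elements of chaos $2r$ are exactly the $J_u(A)$, and that those of odd chaoses vanish. The same holds for $Y_0$ and $J_v$.

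Put $\tilde A=(B\otimes I)^{\otimes r}A$, and write $\Pi J_u(A)=J_v(\tilde A+E)$. Since $I_u(A)-I_v(\tilde A)$ is orthogonal to $I_v(E)$, the comparison of inner products gives
$$\|J_v(E)\|_2^2=\langle J_u(A)-J_v(\tilde A),J_v(E)\rangle\le CN^{-1/2}|A||E| .$$
Consequently,
$$\|\Pi J_u(A)-J_v(\tilde A)\|_2\le CN^{-1/2}|A|.\tag{9}$$
Write each coordinate of $P$ as $\sum_{r\le k}J_u(A_r)$, where $|A_r|\le2L$. Define the corresponding coordinate of $\hat P$ as $\sum_rI_u(A_r)$. The means agree.

*Replacement of the summands.* Convexity and the growth bound imply
$$|h(z)-h(z')|\le C(1+|z|+|z'|)|z-z'| .$$
By (8) and (9), it remains to compare $\mathbb Eh(V(\xi))$ with $\mathbb Eh(V(\zeta))$, where $V$ has coordinates $\sum_rV_u(A_r)$ or $\sum_rV_v(\tilde A_r)$.

Convolve $h$ with a Gaussian of covariance $\tau^2I$, where $\tau\le1$. This changes $h(z)$ by at most $C\tau(1+|z|)$, and the third derivatives of the result are at most $C\tau^{-2}(1+|z|)$.

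Now replace the $\xi_i$ by the $\zeta_i$ one at a time. At step $i$, write $V=V_0+V_1$, where $V_1$ collects the terms containing index $i$. Counting tuples as above gives $\|V_0\|_2\le C$ and $\|V_1\|_2\le CN^{-1/2}$. In the Taylor expansion at $V_0$, the terms through second order have equal expectations before and after the replacement. By equivalence of norms, the remainder is at most
$$C\tau^{-2}\,\mathbb E(1+|V_0|+|V_1|)|V_1|^3\le C\tau^{-2}N^{-3/2}.$$
The total error is $C(\tau+\tau^{-2}N^{-1/2})$. Take $\tau=N^{-1/6}$.

## Appendix D: Proof of Proposition 1

By symmetry, it suffices to bound $\eta_d(X;Y)$. In this appendix, $C$ depends only on $p,d$.

*Estimates uniform in the mean.* Let $\sigma=\operatorname{diag}(\sigma_i)\succeq0$ and $w_{ij}=1+\sigma_i+\sigma_j$. For Hermitian Δ, define the nonnegative convex functions
$$\Psi(\Delta)=\operatorname{tr}|\sigma+\Delta|^p-\operatorname{tr}\sigma^p-p\operatorname{tr}\sigma^{p-1}\Delta,$$
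$$\Omega(\Delta)=\sum_{i,j}\ \min_{z'+z''=\Delta_{ij}}\big(w_{ij}^{p-2}|z'|^2+|z''|^p\big).$$
Each summand of Ω lies between $\tfrac14$ and $1$ times $\min\{w_{ij}^{p-2}|\Delta_{ij}|^2,|\Delta_{ij}|^p\}$. Also, $\Omega(A+A')\le2\Omega(A)+2\Omega(A')$. We claim that
$$\Omega(\Delta)\le C\Psi(\Delta)\quad\text{if }\sigma+\Delta\succeq0,\tag{10}$$
$$\Psi(\Delta)\le C(1+\Omega(\Delta))\quad\text{for all }\Delta.\tag{11}$$

For (10), put $R=(\sigma+s)^{-1}$. By (5) and the resolvent identity,
$$\Psi(\Delta)=c_p\int_0^\infty s^p\operatorname{tr}\big[R\Delta(\sigma+\Delta+s)^{-1}\Delta R\big]ds.\tag{12}$$
By Cauchy–Schwarz, the $j$th diagonal entry inside the trace is at least
$$|\Delta_{ij}|^2(\sigma_j+s)^{-2}(\sigma_i+\Delta_{ii}+s)^{-1}.$$
Integrating gives $|\Delta_{ij}|^2\le C\Psi(\Delta)(\sigma_i+\sigma_j+|\Delta_{ii}|)^{2-p}$. The case $i=j$ implies $|\Delta_{ii}|\le\sigma_i+C\Psi(\Delta)^{1/p}$. Hence
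$$|\Delta_{ij}|^2\le C\max\{\Psi(\Delta)w_{ij}^{2-p},\Psi(\Delta)^{2/p}\},$$
which proves (10).

For (11), first suppose that $|\Delta_{ij}|^2\le w_{ij}^{2-p}/(4d^2)$ for all $i,j$. Since $w_{ij}^{2-p}\le(1+\sigma_i)(1+\sigma_j)$, we have $\pm\Delta\preceq(\sigma+I)/2$. On $[-\tfrac12,\infty)$, write
$$|x|^p=g(x)+c_p\int_1^\infty s^{p-2}\frac{x^2}{x+s}\,ds+\text{an affine function},$$
where the affine function is chosen so that $g(x)=c_p\int_0^1s^p(x+s)^{-1}ds$ for $x\ge0$.

The function $g$ is bounded, and $|g'(x)|\le C/(1+x)$ for $x\ge0$. Its contribution to Ψ is therefore at most $C$. The integral contributes the part $s\ge1$ of (12). There $\sigma+\Delta+s\succeq(\sigma+s)/2$, so this contribution is at most
$$C\sum_{i,j}|\Delta_{ij}|^2\int_1^\infty\frac{s^{p-2}}{w_{ij}+s}\,ds\le C\sum_{i,j}|\Delta_{ij}|^2w_{ij}^{p-2}\le C .$$
For general Δ, put $M^p=16d^2(1+\Omega(\Delta))$. Then $|\Delta_{ij}|^2\le M^p(M+\sigma_i+\sigma_j)^{2-p}/(4d^2)$. The preceding case applies to $(\sigma/M,\Delta/M)$, and homogeneity gives $\Psi(\Delta)\le CM^p$. This proves (11).

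Fix $0<\delta<1$. Call two random Hermitian matrices $A,A'$ *close* if $\mathbb E\Omega((A-A')/\delta)\le C$. Up to the value of $C$, closeness is transitive, and it is preserved by conditional expectation. If $A,A'$ are close and $\mathbb E\Omega(A)\le C$, then
$$\mathbb E\Omega(A')\le C,\qquad|\mathbb E\Psi(A)-\mathbb E\Psi(A')|\le C\delta.\tag{13}$$
For the second bound, apply (11) to $\Psi(A')\le(1-\delta)\Psi(A)+\delta\Psi(A+(A'-A)/\delta)$, and then exchange $A$ and $A'$.

*Reduction to a polynomial.* Take $F(X)$ as in Definition 1. After scaling and a unitary change of basis, $H(F)=1$ and $\sigma=\mathbb EF$ is diagonal. With $\Delta=F-\sigma$, we have $\mathbb E\Psi(\Delta)=1$, and (10) gives $\mathbb E\Omega(\Delta)\le C$.

Let $U=\sum_r\lambda^r\pi_r$ be the Ornstein–Uhlenbeck operator on functions of $G$. Then $\sigma+U\Delta\succeq0$, and Jensen's inequality gives $\mathbb E\Psi(U\Delta)\le1$ and $\mathbb E\Omega(U\Delta)\le C$. Since $\mathbb E[F|Y]$ has the law of $\sigma+\Pi U\Delta$,
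$$H(\mathbb E[F|Y])=\mathbb E\Psi(\Pi U\Delta).\tag{14}$$

For $\Lambda\ge1$, write $\Delta=\Delta'+\Delta''$, where $\Delta'$ keeps the entries with $|\Delta_{ij}|\le\Lambda w_{ij}$. Then
$$w_{ij}^{p-2}\,\mathbb E|\Delta'_{ij}|^2\le C\Lambda^{2-p},\qquad\mathbb E|\Delta''_{ij}|^p\le C .$$
Nelson's hypercontractivity theorem [15] states that $U$ contracts $L^{p_0}$ into $L^p$ for $p_0=1+\lambda^2(p-1)<p$. Every nonzero entry of $\Delta''$ has modulus greater than Λ, so
$$\|U\Delta''_{ij}\|_p^{p_0}\le\mathbb E|\Delta''_{ij}|^{p_0}\le C\Lambda^{p_0-p}.$$
Thus the $X$-measurable polynomial $P=\sum_{r\le2k}\pi_rU\Delta'$ satisfies
$$\mathbb E\Omega\Big(\frac{U\Delta-P}{\delta}\Big)\le C\delta^{-2}\big(\lambda^{4k}\Lambda^{2-p}+\Lambda^{-p(p-p_0)/p_0}\big).$$
Choose Λ, and then $k$, to make this at most $1$. These choices do not depend on $F,\sigma,n,N$.

*Comparison with the Gaussian pair.* Use the real and imaginary parts of $w_{ij}^{p/2-1}A_{ij}$ as coordinates of a Hermitian matrix $A$. In these coordinates, $\|P\|_2$ is bounded, and the convex functions
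$$\Psi(A),\qquad\Omega(A),\qquad h(A)=\min_{\sigma+A'\succeq0}\Omega\big((A-A')/\delta\big)$$
have quadratic growth. All these bounds are independent of $F,\sigma,n,N$. Also, $\mathbb Eh(P)\le1$.

For large $N$, Lemma 2 and (13) give $\hat P(Z)$ with $\mathbb E\hat P=\mathbb EP$ and
$$\mathbb Eh(\hat P)\le2,\qquad\mathbb E\Omega(\hat P)\le C,\qquad\mathbb E\Psi(\hat P)\le1+C\delta,$$
$$\mathbb E\Psi(\Pi P)\le\mathbb E\Psi(\mathbb E[\hat P|Z'])+\delta.\tag{15}$$
Let $\hat\Delta(Z)$ be a measurable minimizer in the definition of $h(\hat P)$. Then $\sigma+\hat\Delta\succeq0$, and $\hat\Delta$ is close to $\hat P$. Its mean is close to $\mathbb EP$, which is close to $\mathbb EU\Delta=0$. By (13),
$$\mathbb E\Psi(\hat\Delta)\le1+C\delta,\qquad\Psi(\mathbb E\hat\Delta)\le C\delta .$$
Since $H(\sigma+\hat\Delta)=\mathbb E\Psi(\hat\Delta)-\Psi(\mathbb E\hat\Delta)$, part 4) of Lemma 1 yields
$$\mathbb E\Psi(\mathbb E[\hat\Delta|Z'])\le\|B\|^2+C\delta .$$
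Finally, $\Pi U\Delta$ is close to $\Pi P$, and $\mathbb E[\hat P|Z']$ is close to $\mathbb E[\hat\Delta|Z']$. Combining (13)–(15), we obtain $H(\mathbb E[F|Y])\le\|B\|^2+C\delta$. Choose δ with $C\delta\le\epsilon$.

## Appendix E: Proof of Proposition 2

For $n\ge N$, write $G/\sqrt n=OR$, where $O$ has orthonormal columns and $R=(G^{\mathsf T}G/n)^{1/2}$. As $n\to\infty$, $R\to I_N$ in every $L^q$ with $q<\infty$. With $D=\operatorname{diag}(f(a_i))$, we have $F=O(RDR)O^{\mathsf T}$. Hence
$$\mathbb E\operatorname{tr}F^p\to\operatorname{tr}D^p=N\,\mathbb E_Qf^p,\qquad\operatorname{tr}(\mathbb EF)^p=n^{1-p}(\operatorname{tr}D)^p\to0 .$$

Put $F'_h=n^{-1}\sum_ih(b_i)g_i'g_i'^{\mathsf T}$. We have $\mathbb E[g_ig_i^{\mathsf T}|G']=\lambda^2g_i'g_i'^{\mathsf T}+(1-\lambda^2)I$, and columns of $G'$ with the same label $b$ are exchangeable given $Y$. Therefore
$$\mathbb E[F_f|Y]\succeq\lambda^2F'_{Tf}.\tag{16}$$
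Monotonicity of $\operatorname{tr}(\cdot)^p$ and the preceding limit, applied to $G'$, prove (3).

Next, $F^{p-1}-F_{f^{p-1}}=O[(RDR)^{p-1}-RD^{p-1}R]O^{\mathsf T}$. Its spectral norm tends to zero in $L^2$, while $\operatorname{tr}F$ is bounded in $L^2$. We may thus replace $F^{p-1}$ by $F_{f^{p-1}}$ in (4). By (16), the resulting expression is at least $\lambda^4\,\mathbb E\operatorname{tr}(F'_{T(f^{p-1})}F'_{Tf})$, which tends to the right side of (4).

For the last assertion, use increasing finite partitions that generate the σ-fields of $X$ and $Y$. Since $F$ has all moments, martingale convergence and uniform integrability give convergence of all four quantities.

## Appendix F: Proof of Theorem 2

We construct one source for each $j=1,\dots,k$ in turn. Choose a positive rational $t_j$ with
$$c_j-\epsilon<t_j^{p-1}<c_j .$$
Take $\mathcal A=\mathcal B=\{1\}$, $Q(1,1)=t_j$ and $Q(\varnothing,1)=1-t_j$. Then $\|B\|^2=t_j$. For $f(1)=1$, we have
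$$\mathbb E_Q(Tf)^p/\mathbb E_Qf^p=t_j^{p-1}.$$

Choose $\lambda<1$ with $\lambda^{2p}t_j^{p-1}>c_j-\epsilon$. By Proposition 1, fix $N$ so that, for every $n$,
$$\eta_{d_{j-1}}\le c_j^{1/(p-1)}\le t.\tag{17}$$
By Proposition 2, we can then choose $n=d_j>d_{j-1}$ and finite quantizations for which $\eta_{d_j}\ge c_j-\epsilon$. Quantization preserves (17), so Theorem 1 gives $\eta_\infty\le c_j$ for this finite source.

Add one more source, in which $X$ is a fair bit and $Y$ reveals it with probability $t$ and is otherwise an erasure. Here $H(\mathbb E[F|Y])=tH(F)$ for every $F$, and $\rho^2=t$.

Take the independent product of these $k+1$ sources. Part 3) of Lemma 1 gives all the stated bounds on $\eta_d$. Its maximal correlation satisfies $t\le\rho^2\le\eta_1=t$.

## Appendix G: Proof of Theorem 3

We first verify (2). The upper bound follows by taking $F=1+\epsilon f$, with $f$ an eigenfunction for the gap, and letting $\epsilon\to0$. For the lower bound, Cauchy–Schwarz gives, for $x,y\ge0$,
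$$(x-y)(x^{p-1}-y^{p-1})\ge\frac{4(p-1)}{p^2}(x^{p/2}-y^{p/2})^2 .$$
Expansion in the two eigenbases gives the same inequality under the trace for positive semidefinite matrices. By reversibility and the entrywise Poincaré inequality,
$$\mathbb E\operatorname{tr}[F^{p-1}(F-WF)]\ge\frac{4(p-1)}{p^2}\gamma\big(\mathbb E\operatorname{tr}F^p-\operatorname{tr}(\mathbb EF^{p/2})^2\big).$$
The last factor is at least $H(F)$, by operator concavity of $x^{p/2}$.

For the construction, fix a rational $q=e^{-2u}\in(0,1)$ and an integer $\ell\ge2$. Draw $m\in\{1,\dots,2\ell\}$ with probability proportional to $q^m$. Set $a=\lceil m/2\rceil$. Set $b=\lfloor m/2\rfloor$ if $1<m<2\ell$, and $b=\varnothing$ otherwise. The matrix $B$ is bidiagonal, with nonzero entries $\sqrt q/(1+q)$. Thus
$$\|B\|^2\le t:=\frac{4q}{(1+q)^2}=\frac1{\cosh^2u}.$$

Let $f(j)=q^{-2j/p}$ and $\theta=2/p-1$. For $1\le j<\ell$,
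$$(Tf)(j)=f(j)\frac{1+q^{-\theta}}{1+q},\qquad T(f^{p-1})(j)=f(j)^{p-1}\frac{1+q^{\theta}}{1+q}.$$
Consequently,
$$\frac{\mathbb E_Q[T(f^{p-1})\,Tf]}{\mathbb E_Qf^p}=\frac{\ell-1}{\ell}\cdot\frac{\cosh^2(\theta u)}{\cosh^2u}.\tag{18}$$

For a finite quantization $(\tilde X,\tilde Y)$ of the Wishart source, let $WF=\mathbb E[\mathbb E[F|\tilde Y]|\tilde X]$. This is a reversible kernel, and
$$\mathbb E\operatorname{tr}[F^{p-1}WF]=\mathbb E\operatorname{tr}\big(\mathbb E[F^{p-1}|\tilde Y]\,\mathbb E[F|\tilde Y]\big).$$

Given $\delta>0$, choose $\ell$ large and λ close to $1$. Then choose $N$ by Proposition 1, and finally $n$ and the quantizations by Proposition 2. From (4) and (18),
$$\beta_\infty\le1-\frac{\cosh^2(\theta u)}{\cosh^2u}+\delta .$$
On the other hand, Proposition 1 gives $H(WF)\le(t+\delta)^2H(F)$ in dimension $d$. Convexity of $\operatorname{tr}(\cdot)^p$ gives
$$H(WF)\ge H(F)-p\,\mathbb E\operatorname{tr}[F^{p-1}(F-WF)] .$$
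Hence $\beta_d\ge(1-(t+\delta)^2)/p$.

Take $\delta=u^3$ and let $u\to0$. Then $\beta_d>0$, so $W$ is irreducible, and
$$\frac{\beta_\infty}{\beta_d}\le\frac{(1-\theta^2)u^2+O(u^3)}{2u^2/p+O(u^3)}\longrightarrow\frac{2(p-1)}p .$$
This limit is the ratio of the two ends of (2). Therefore $\beta_\infty/\gamma$ and $\beta_d/\gamma$ converge to their respective ends, which proves the theorem.
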